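# A short route to the asymptotics of the Dirichlet-to-Neumann semigroup on rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and ter Elst constructed the Dirichlet-to-Neumann semigroup on every bounded domain in $\mathbb R^d$ whose boundary has finite $(d-1)$-dimensional Hausdorff measure. They characterized its strong convergence and its norm convergence by properties of the trace. We give a short, self-contained proof of these results under the same hypotheses. It rests on one estimate, obtained by integrating along coordinate lines, and on a factorization of the resolvent. No isoperimetric or Sobolev inequality, compact embedding or generation theorem for forms is needed for the two characterizations.

## 1 Introduction

Fix $d\ge2$ and a non-empty open set $\Omega\subset\mathbb R^d$ which is bounded and connected. Its boundary $\Gamma$ carries the $(d-1)$-dimensional Hausdorff measure $\sigma$, and our only further hypothesis is $\sigma(\Gamma)<\infty$. Write $W=H^1(\Omega)\cap C(\overline\Omega)$ and let $\widetilde H^1(\Omega)$ be the closure of $W$ in $H^1(\Omega)$.

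We use the definitions of Arendt and ter Elst [AE1]. Let $V$ be the closure of $\{(u,u|_\Gamma):u\in W\}$ in $H^1(\Omega)\times L_2(\Gamma)$. If $(u,\varphi)\in V$, then $\varphi$ is a **trace** of $u$. A function $u\in H^1(\Omega)$ with $\Delta u=0$ has **normal derivative** $\psi\in L_2(\Gamma)$ if
$$\int_\Omega\nabla u\cdot\nabla v=\int_\Gamma\psi\,v\qquad\text{for all }v\in W.\tag{1}$$
The graph of the **Dirichlet-to-Neumann operator** $D_0$ consists of the pairs $(\varphi,\psi)$ such that some harmonic $u\in H^1(\Omega)$ has $\varphi$ as a trace and $\psi$ as its normal derivative.

We shall reprove that $D_0$ is a single-valued, positive, self-adjoint operator on $L_2(\Gamma)$ and that $S_t=e^{-tD_0}$ defines a Markov semigroup $S$. Let $P$ be the orthogonal projection of $L_2(\Gamma)$ onto the constants. Our aim is a simple proof of the main results of [AE1], which we now state.

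**A. Convergence in the strong topology.** The trace on $\Omega$ is called **unique** if $(0,\varphi)\in V$ forces $\varphi=0$. The semigroup is **irreducible** if, for measurable $\Gamma_1\subset\Gamma$, the subspace $L_2(\Gamma_1)$ is invariant only when $\Gamma_1$ or $\Gamma\setminus\Gamma_1$ is a null set.

**Theorem 1.1** ([AE1] Theorem 1.1). *Each of these four statements implies the other three.*

- (i) *The trace is unique.*
- (ii) *The kernel of $D_0$ is one-dimensional.*
- (iii) *$S_t\to P$ strongly as $t\to\infty$.*
- (iv) *The semigroup $S$ is irreducible.*

**B. Convergence in the operator norm.** The condition $0\notin\sigma_{\rm ess}(D_0)$ below means that $\ker D_0$ has finite dimension and that the spectrum of $D_0$ does not accumulate at $0$.

**Theorem 1.2** ([AE1] Theorem 1.2). *Each of these five statements implies the other four.*

- (i) *$\|S_t-P\|\to0$ as $t\to\infty$.*
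- (ii) *For some $c>0$, every $u\in W$ with $\int_\Gamma u=0$ satisfies $\int_\Gamma|u|^2\le c\int_\Omega|\nabla u|^2$.*
- (iii) *For some $c>0$, every $u\in W$ satisfies $\int_\Gamma|u|^2\le c\big(\int_\Omega|\nabla u|^2+\int_\Omega|u|^2\big)$.*
- (iv) *Each element of $\widetilde H^1(\Omega)$ has exactly one trace.*
- (v) *$0\notin\sigma_{\rm ess}(D_0)$.*

**C. Discreteness of the spectrum.** When (iv) of Theorem 1.2 holds, denote the trace of $u$ by $\operatorname{Tr}u$.

**Theorem 1.3** ([AE1] Section 7). *The resolvent of $D_0$ is compact precisely when each element of $\widetilde H^1(\Omega)$ has exactly one trace and $\operatorname{Tr}\colon\widetilde H^1(\Omega)\to L_2(\Gamma)$ is compact. In this case the inclusion of $\widetilde H^1(\Omega)$ in $L_2(\Omega)$ is compact too.*

The proofs in [AE1] draw on several substantial results. From [AE2] they take a generation theorem and an invariance criterion for non-closable forms, and a splitting of $\Gamma$ into a regular and a degenerate part. From Maz'ya [Maz] they take an $L_{2d/(d-1)}$-estimate, derived from the isoperimetric inequality, and a compact embedding theorem. Theorem 1.2 is then reached through an auxiliary Sobolev space and a version of the theorem on the regular part of $\Gamma$. With this application in mind, Vogt and Voigt [VV] found a more elementary proof of Maz'ya's inequality. They reduce it to the Sobolev inequality by an approximation property of Hausdorff measure and a cut-off construction. The combination of [AE1] and [VV] is the simplest earlier proof that we know.

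Here all this is replaced by the estimate
$$\int_E|u|^2\le c_0\,|E|^{1/d}\Big(\int_\Omega|\nabla u|^2+\int_\Gamma|u|^2\Big)\qquad(E\subset\Omega,\ u\in W)$$
and the identity $(I+D_0)^{-1}=JJ^*$, where $J(u,\varphi)=\varphi$. Both are proved from scratch. The case $E=\Omega$ is what the construction of $D_0$ requires. If $E$ is a thin layer along $\Gamma$, the constant is small, and the delicate implication (iii)$\Rightarrow$(ii) of Theorem 1.2 follows by absorbing one term.

The ingredients have precedents. Comparing the boundary with its coordinate projections is how Loomis and Whitney [LW] proved a non-sharp isoperimetric inequality, and integration along coordinate lines is Gagliardo's method [Gag]. Lemma 2.1 is a dual form of a weak Loomis–Whitney inequality, and we claim no novelty for it; compare the mixed norm estimates in [Fou]. Cianchi and Maz'ya [CM] follow rays up to the boundary of an arbitrary open set and average over all directions. Operators of the form $(JJ^*)^{-1}$, and their use for compactness, are known in the theory of traces of forms; see [BBST] Section 2 and its references. The space $V$ is a model of the completion in [AE1] Remark 5.1. The computation of $\ker D_0$ and the use of the spectral and closed graph theorems also follow [AE1]. The argument for irreducibility is the usual one for positive semigroups (cf. [Nag] Section C-III). We do not revisit the additional results of [AE1] on the regular part of $\Gamma$, capacity and Robin conditions, or its examples. Geometric criteria for uniqueness of the trace are given by Sauter [Sau].

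Section 2 contains the estimate and does not involve $D_0$. The operator and its semigroup are constructed in Section 3. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6.

All functions are real valued, and $|E|$ is the Lebesgue measure of $E$ in the appropriate dimension. Besides basic measure theory and functional analysis we use three textbook facts on $H^1$: absolute continuity on almost all coordinate lines, the formula $\nabla u^-=-\mathbb 1_{[u<0]}\nabla u$ for $u^-=\max(-u,0)$, and Poincaré's inequality on a ball. Rellich's theorem on a ball enters only in the last assertion of Theorem 1.3.

## 2 Integrals over small sets

A set of small measure can be cut into $d$ pieces, each of which is thin in one direction.

**Lemma 2.1.** *Let $d\ge1$ and $\delta>0$. Every Borel set $E\subset\mathbb R^d$ with $|E|\le\delta^d$ is a union of Borel sets $E_1,\dots,E_d$ such that each line parallel to the $i$-th axis meets $E_i$ in a set of length at most $\delta$.*

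**Proof.** We use induction on $d$, the case $d=1$ being clear. For $d\ge2$ let
$$F=\big\{y\in\mathbb R^{d-1}:|\{t:(y,t)\in E\}|>\delta\big\}.$$
By Fubini's theorem $F$ is a Borel set and $|F|\le\delta^{d-1}$. The induction hypothesis splits $F$ into $F_1,\dots,F_{d-1}$. Take $E_i=E\cap(F_i\times\mathbb R)$ for $i<d$ and $E_d=E\setminus(F\times\mathbb R)$. $\Box$

**Proposition 2.2.** *There is a $c_0>0$, depending only on $d$ and $L=\operatorname{diam}\Omega$, such that*
$$\int_E|u|^2\le c_0\,|E|^{1/d}\Big(\int_\Omega|\nabla u|^2+\int_\Gamma|u|^2\Big)\tag{2}$$
*for all $u\in W$ and all Borel sets $E\subset\Omega$.*

**Proof.** Let $\pi_i\colon\mathbb R^d\to\mathbb R^{d-1}$ omit the $i$-th coordinate. It maps a set of diameter $r$ into a cube of side $r$. So by the definition of Hausdorff measure there is a $\kappa$, depending only on $d$, with $|\pi_i(K)|\le\kappa\,\sigma(K)$ for all compact $K\subset\Gamma$.

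For $y\in\mathbb R^{d-1}$ put
$$m_i(y)=\max_{\Gamma\cap\pi_i^{-1}(y)}|u|^2,\qquad g_i(y)=\int_{\Omega\cap\pi_i^{-1}(y)}|\partial_iu|^2\,dx_i ,$$
where a maximum over the empty set is $0$. For $t>0$ the set $[m_i\ge t]$ is the image under $\pi_i$ of the compact set $\{z\in\Gamma:|u(z)|^2\ge t\}$. Hence $m_i$ is measurable and
$$\int_{\mathbb R^{d-1}}m_i=\int_0^\infty\big|[m_i\ge t]\big|\,dt\le\kappa\int_0^\infty\sigma\big(\{z\in\Gamma:|u(z)|^2\ge t\}\big)\,dt=\kappa\int_\Gamma|u|^2 .$$

For almost every $y$ the continuous function $u$ is locally absolutely continuous on $\Omega\cap\pi_i^{-1}(y)$, with derivative $\partial_iu$. From a point $x$ of this set, move along the line to the first point $z\in\Gamma$. Since $u$ is continuous at $z$, the Cauchy–Schwarz inequality gives $|u(x)-u(z)|^2\le L\,g_i(y)$. Thus
$$|u(x)|^2\le2\,m_i(\pi_ix)+2L\,g_i(\pi_ix)\qquad\text{for a.e. }x\in\Omega .$$

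We may suppose that $\delta=|E|^{1/d}$ is positive. Integrating the last inequality over the set $E_i$ of Lemma 2.1 yields
$$\int_{E_i}|u|^2\le2\delta\int_{\mathbb R^{d-1}}(m_i+L\,g_i)\le2\delta\Big(\kappa\int_\Gamma|u|^2+L\int_\Omega|\partial_iu|^2\Big).$$
Summing over $i$ proves (2) with $c_0=2\max(d\kappa,L)$. $\Box$

The choice $E=\Omega$ gives the $L_2$-version of Maz'ya's inequality,
$$\int_\Omega|u|^2\le c_1\Big(\int_\Omega|\nabla u|^2+\int_\Gamma|u|^2\Big)\qquad(u\in W),\tag{3}$$
with $c_1=c_0|\Omega|^{1/d}$. Taking $u$ constant shows that $\sigma(\Gamma)>0$.

Away from the boundary we need only the familiar interior Poincaré inequality. Write $\langle u\rangle_B$ for the mean of $u$ over a ball $B$, and fix an open ball $B_0\subset\Omega$.

**Lemma 2.3.** *For each compact $K\subset\Omega$ there is a $c_K>0$ such that $\int_K|u-\langle u\rangle_{B_0}|^2\le c_K\int_\Omega|\nabla u|^2$ for all $u\in H^1(\Omega)$.*

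**Proof.** If two open balls $B,B'\subset\Omega$ intersect, then
$$|B\cap B'|^{1/2}\,|\langle u\rangle_B-\langle u\rangle_{B'}|\le\|u-\langle u\rangle_B\|_{L_2(B)}+\|u-\langle u\rangle_{B'}\|_{L_2(B')}.$$
Poincaré's inequality on a ball bounds both terms on the right by a multiple of $\|\nabla u\|_{L_2(\Omega)}$. As $\Omega$ is connected, any open ball $B\subset\Omega$ is joined to $B_0$ by a finite chain of intersecting balls in $\Omega$. So $\|u-\langle u\rangle_{B_0}\|_{L_2(B)}$ has a bound of the same kind. Finitely many such balls cover $K$. $\Box$

## 3 The resolvent of the Dirichlet-to-Neumann operator

By (3) and density, the formula
$$\big((u,\varphi),(v,\chi)\big)_V=\int_\Omega\nabla u\cdot\nabla v+\int_\Gamma\varphi\,\chi$$
defines an inner product on $V$ whose norm is equivalent to that of $H^1(\Omega)\times L_2(\Gamma)$. It makes $V$ a Hilbert space. The map
$$J\colon V\to L_2(\Gamma),\qquad J(u,\varphi)=\varphi,$$
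is a contraction. Its range contains the restrictions of all polynomials and is therefore dense.

**Theorem 3.1.** *$D_0$ is a single-valued, positive, self-adjoint operator, and $(I+D_0)^{-1}=JJ^*$.*

**Proof.** Let $(u,\varphi)\in V$ and $\psi\in L_2(\Gamma)$. Condition (1) already implies $\Delta u=0$, because $C_c^\infty(\Omega)\subset W$. By density, (1) is equivalent to
$$\int_\Omega\nabla u\cdot\nabla v=\int_\Gamma\psi\,\chi\qquad\text{for all }(v,\chi)\in V.\tag{4}$$
After adding $\int_\Gamma\varphi\chi$ to both sides, (4) reads $(u,\varphi)=J^*(\varphi+\psi)$. Hence a pair $(\varphi,\psi)$ lies in the graph of $D_0$ if and only if $\varphi=JJ^*(\varphi+\psi)$.

The operator $JJ^*$ is self-adjoint and $0\le JJ^*\le I$. It is injective since $J$ has dense range. So $D_0=(JJ^*)^{-1}-I$, and all assertions follow. $\Box$

**Proposition 3.2.** *For all $t>0$ the contraction $S_t=e^{-tD_0}$ preserves positivity and fixes $\mathbb 1_\Gamma$.*

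**Proof.** The constant function $u=1$ shows that $D_0\mathbb 1_\Gamma=0$, whence $S_t\mathbb 1_\Gamma=\mathbb 1_\Gamma$.

Let $\lambda>0$ and $\varphi\in D(D_0)$, and suppose that $f=\lambda\varphi+D_0\varphi\ge0$. Choose $u$ with trace $\varphi$ such that (1) holds for $\psi=D_0\varphi$. Choose $u_n\in W$ with $(u_n,u_n|_\Gamma)\to(u,\varphi)$ in $V$. Then $u_n^-\in W$, $\nabla u_n\cdot\nabla u_n^-\le0$ and $|\nabla u_n^-|\le|\nabla u_n|$. Therefore
$$0\le\int_\Gamma f\,u_n^-=\lambda\int_\Gamma\varphi\,u_n^-+\int_\Omega\nabla u\cdot\nabla u_n^-\le\lambda\int_\Gamma\varphi\,u_n^-+\|\nabla(u-u_n)\|_{L_2(\Omega)}\|\nabla u_n\|_{L_2(\Omega)} .$$
The right side tends to $-\lambda\int_\Gamma|\varphi^-|^2$, so $\varphi\ge0$. Thus $(\lambda I+D_0)^{-1}$ preserves positivity, and so does the strong limit $S_t=\lim_n(I+\frac tnD_0)^{-n}$. $\Box$

## 4 Traces of zero and irreducibility

Let $N=\{\varphi:(0,\varphi)\in V\}$. The trace is unique exactly when $N=\{0\}$.

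**Proposition 4.1.** *The kernel of $D_0$ equals $\mathbb R\mathbb 1_\Gamma+N$. If it has finite dimension, then $N=\{0\}$.*

**Proof.** Condition (4) with $\psi=0$ holds if and only if $\nabla u=0$; for necessity take $(v,\chi)=(u,\varphi)$. Since $\Omega$ is connected, $\ker D_0$ consists of the traces of constant functions. This is the first claim.

Multiplication by the coordinate $x_i$ preserves $W$ and is bounded on $H^1(\Omega)$ and on $L_2(\Gamma)$. So it maps $N$ into $N$. If $\dim N<\infty$, there are consequently non-zero polynomials $p_1,\dots,p_d$ in one variable with $p_i(x_i)\,\varphi=0$ for all $\varphi\in N$ and all $i$. Each $\varphi\in N$ then vanishes a.e. outside the finite set $\{x:p_1(x_1)=\dots=p_d(x_d)=0\}$. Finite sets are $\sigma$-null because $d\ge2$. $\Box$

**Proof of Theorem 1.1.** '(i)$\Leftrightarrow$(ii)'. Apply Proposition 4.1.

'(ii)$\Leftrightarrow$(iii)'. By the spectral theorem $S_t$ converges strongly to the orthogonal projection onto $\ker D_0$, and this space contains $\mathbb 1_\Gamma$.

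'(iii)$\Rightarrow$(iv)'. If $L_2(\Gamma_1)$ is invariant, then it contains $\lim_{t\to\infty}S_t\mathbb 1_{\Gamma_1}$, which is the constant $\sigma(\Gamma_1)/\sigma(\Gamma)$. So $\Gamma_1$ or its complement is null.

'(iv)$\Rightarrow$(ii)'. It suffices to show that each $\varphi\in\ker D_0$ with $\int_\Gamma\varphi=0$ vanishes. Positivity gives $S_t\varphi^+\ge(S_t\varphi)^+=\varphi^+$, and then $S_t\varphi^+=\varphi^+$ because $S_t$ is a contraction. Hence the functions $f$ with $|f|\le n\varphi^+$ for some $n\in\mathbb N$ form an invariant subspace. Its closure is $L_2([\varphi>0])$. By irreducibility either $\varphi>0$ a.e. or $\varphi\le0$ a.e. Since $\int_\Gamma\varphi=0$, we get $\varphi=0$. $\Box$

## 5 Bounded trace and spectral gap

Since $D_0$ is self-adjoint and $D_0\mathbb 1_\Gamma=0$, it decomposes as $0\oplus A$ on $\mathbb R\mathbb 1_\Gamma\oplus\ker P$, with $A$ positive and self-adjoint. Theorem 3.1 identifies the bottom of the spectrum of $A$.

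**Lemma 5.1.** *Let $c>0$. Statement (ii) of Theorem 1.2 holds with the constant $c$ if and only if $\operatorname{spec}A\subset[1/c,\infty)$.*

**Proof.** Put $T=(I-P)J$. Then $TT^*=0\oplus(I+A)^{-1}$ and $\|T\|^2=\|TT^*\|$. So the spectral inclusion is equivalent to $\|T\|^2\le\frac c{1+c}$. By density this means that
$$\int_\Gamma|(I-P)(u|_\Gamma)|^2\le\frac c{1+c}\Big(\int_\Omega|\nabla u|^2+\int_\Gamma|u|^2\Big)\qquad\text{for all }u\in W.$$
Subtracting from $u$ its mean over $\Gamma$ leaves the left side unchanged and does not increase the right side. So only functions with $\int_\Gamma u=0$ need to be tested. For these the inequality rearranges to $\int_\Gamma|u|^2\le c\int_\Omega|\nabla u|^2$. $\Box$

**Proof of Theorem 1.2.** By Lemma 5.1, Statement (ii) says that $0\notin\operatorname{spec}A$.

'(i)$\Leftrightarrow$(ii)'. We have $S_t-P=0\oplus e^{-tA}$. By the spectral theorem its norm tends to $0$ if and only if $0\notin\operatorname{spec}A$.

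'(ii)$\Leftrightarrow$(v)'. If $0\notin\operatorname{spec}A$, then $0$ is a simple isolated eigenvalue of $D_0$. Conversely, (v) and Proposition 4.1 give $\ker D_0=\mathbb R\mathbb 1_\Gamma$. So $0$ is neither an eigenvalue of the self-adjoint operator $A$ nor an accumulation point of its spectrum. Hence $0\notin\operatorname{spec}A$.

'(ii)$\Rightarrow$(iii)'. Let $u\in W$ and let $a$ be its mean over $\Gamma$. Applying (ii) and then (3) to $u-a$ gives
$$\int_\Gamma|u-a|^2\le c\int_\Omega|\nabla u|^2,\qquad\int_\Omega|u-a|^2\le c_1(1+c)\int_\Omega|\nabla u|^2 .$$
The second inequality implies $a^2|\Omega|\le2\int_\Omega|u|^2+2c_1(1+c)\int_\Omega|\nabla u|^2$. Since $\int_\Gamma|u|^2=\int_\Gamma|u-a|^2+a^2\sigma(\Gamma)$, Statement (iii) follows.

'(iii)$\Rightarrow$(ii)'. With $c$ as in (iii), choose a compact $K\subset\Omega$ such that $c\,c_0\,|\Omega\setminus K|^{1/d}\le\frac12$. Let $u\in W$ with $\int_\Gamma u=0$ and put $v=u-\langle u\rangle_{B_0}$. Apply (iii) to $v$, and then use Lemma 2.3 on $K$ and Proposition 2.2 on $\Omega\setminus K$. This gives
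$$\int_\Gamma|v|^2\le c\int_\Omega|\nabla u|^2+c\int_K|v|^2+c\int_{\Omega\setminus K}|v|^2\le\Big(c+c\,c_K+\frac12\Big)\int_\Omega|\nabla u|^2+\frac12\int_\Gamma|v|^2 .$$
The last term is finite and can be moved to the left. Since $u|_\Gamma$ is orthogonal to the constants,
$$\int_\Gamma|u|^2\le\int_\Gamma|v|^2\le(2c+2c\,c_K+1)\int_\Omega|\nabla u|^2 .$$

'(iii)$\Leftrightarrow$(iv)'. If (iii) holds, then $u\mapsto u|_\Gamma$ extends to a bounded operator on $\widetilde H^1(\Omega)$ whose graph is $V$. This gives (iv). If (iv) holds, then the closed space $V$ is the graph of a linear map defined on all of $\widetilde H^1(\Omega)$. That map is bounded by the closed graph theorem, which gives (iii). $\Box$

## 6 Compact resolvent

The same two tools settle the remaining theorem.

**Proof of Theorem 1.3.** If the resolvent is compact, then (v) of Theorem 1.2 holds. The condition on the trace includes (iv). So in both directions we may assume all statements of Theorem 1.2. Then $u\mapsto(u,\operatorname{Tr}u)$ is an isomorphism from $\widetilde H^1(\Omega)$ onto $V$, and its composition with $J$ is $\operatorname{Tr}$. Therefore $\operatorname{Tr}$ is compact if and only if $J$ is compact. This in turn is equivalent to compactness of $JJ^*=(I+D_0)^{-1}$.

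For the last assertion let $K\subset\Omega$ be compact. By (2), Statement (iii) of Theorem 1.2 and density,
$$\|u-\mathbb 1_Ku\|_{L_2(\Omega)}^2\le c_0(1+c)\,|\Omega\setminus K|^{1/d}\,\|u\|_{H^1(\Omega)}^2\qquad\text{for all }u\in\widetilde H^1(\Omega).$$
So the inclusion of $\widetilde H^1(\Omega)$ in $L_2(\Omega)$ is a norm limit of operators $u\mapsto\mathbb 1_Ku$. Each of these is compact, by Rellich's theorem on finitely many balls in $\Omega$ covering $K$. $\Box$
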